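\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}

\numberwithin{equation}{section}

\begin{document}

\title{A note on stability shifting for the Muskat problem: \\ Long fingers and the Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof, with no computer assistance, of the theorem of C\'ordoba, G\'omez-Serrano, and Zlato\v{s} that a solution of the Muskat problem can leave the stable regime and later reenter it. We stretch the initial interface vertically. The time derivatives of the solution along the sides of the resulting finger are then given, in the limit, by the Burgers equation, and the decisive sign condition becomes the positivity of an explicit quadratic form in two variables. The same method produces any finite sequence of stability shifts.

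\vskip 0.3cm
\textit{Keywords: Muskat problem, porous media, Rayleigh-Taylor condition, turning, Burgers equation}
\end{abstract}

\section{Introduction}

The Muskat problem \cite{Muskat} describes the interface between two incompressible fluids in a planar porous medium. We take their viscosities to be equal. With the physical constants set to one, the velocity $v$, pressure $p$, and density $\rho$ obey
\[
v=-\nabla p-(0,\rho),\qquad \nabla\cdot v=0,\qquad \pa_t\rho+v\cdot\nabla\rho=0.
\]
The density equals $\rho^+$ above a curve $z(\cdot,t)=(z^1,z^2)$ and $\rho^->\rho^+$ below it. We assume $z(x+2\pi,t)=z(x,t)+(2\pi,0)$ and choose the unit of time so that $\rho^--\rho^+=4\pi$. The curve then moves according to (see \cite{CCFGL})
\begin{equation}\label{muskat}
z_t(x,t)=\int_{\T} G\big(z(x,t)-z(y,t)\big)\big(z_x(x,t)-z_x(y,t)\big)\,dy,
\qquad G(a,b)=\frac{\sin a}{\cosh b-\cos a}.
\end{equation}
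We only consider curves satisfying the chord-arc condition
\begin{equation}\label{chordarc}
d\big(z(x)-z(x-y)\big)\ge c|y|\qquad\text{for $x\in\R$ and $|y|\le\pi$,}
\end{equation}
where $c>0$ and $d$ is the distance to the set $2\pi\mathbb Z\times\{0\}$. In particular, they are simple.

The Rayleigh-Taylor function of the interface is $(\rho^--\rho^+)z^1_x$, and the regime is called stable when it is everywhere positive and unstable otherwise. If $\min_x z^1_x>0$, the curve is the graph of a smooth function. If $\min_x z^1_x<0$, then $z^1$ is not injective, so the curve is not a graph.

In Sobolev spaces, the problem is locally well-posed for graphs with the denser fluid below and ill-posed when the fluids are interchanged \cite{CG}. Graphs with slope less than one have global weak solutions \cite{CCGS}. On the other hand, Castro, C\'ordoba, Fefferman, Gancedo, and L\'opez-Fern\'andez \cite{CCFGL} found graphs which turn over in finite time, and smoothness may be lost afterwards \cite{CCFG}.

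C\'ordoba, G\'omez-Serrano, and Zlato\v{s} constructed solutions with the history unstable $\to$ stable $\to$ unstable in \cite{CGZ1}, and stable $\to$ unstable $\to$ stable in \cite{CGZ2}. The latter is harder, because one must find the sign of the second time derivative of $z^1_x$ at a vertical tangent where the first one vanishes. In \cite{CGZ2} this is done by enclosing 3 single and 41 double integrals with interval arithmetic. We know of no other proof. Here we obtain the same result (Theorem \ref{main}) from one elementary integral and the Taylor coefficients of a solution of the Burgers equation. We also show that any finite sequence of shifts occurs (Theorem \ref{many}), which extends the quadruple shift of \cite{CGZ2}.

Several ingredients come from earlier work. From \cite{CGZ2} we keep the horizontal component $x-\sin x$ of the data, the use of the intermediate value theorem to cancel the first time derivative, and the final perturbation by $-\ep\sin x$. Vertical stretching of part of the curve was used in \cite{CCFGL} to control the sign of the first time derivative. That long fingers formally obey a first order conservation law is classical, under the names parallel flow and vertical flow equilibrium \cite{ZY,Yortsos}, and the Burgers equation also appears in Otto's relaxation of the unstable problem \cite{Otto}. We prove the form of this approximation that we need.

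The only result on \eqref{muskat} that we quote is local existence for analytic data, which is used in the same way in \cite{CGZ2}. Call a family of curves \emph{admissible} if the periodic functions $z(x)-(x,0)$ extend holomorphically to a common strip around $\R$, are uniformly bounded there, and \eqref{chordarc} holds with a common $c$. The following is Theorem 5.1 of \cite{CCFGL}, with the uniformity given by its proof, which is a Cauchy-Kowalewski argument in the style of \cite{Nirenberg,Nishida}.

\begin{theorem}[\cite{CCFGL}]\label{CK}
For each admissible family of initial curves there is $T_0>0$ such that \eqref{muskat} has a solution on $[-T_0,T_0]$ for each of them, and the time slices $z(\cdot,t)$ of all these solutions form an admissible family. Each solution is unique among those whose time slices form an admissible family.
\end{theorem}

These solutions are smooth in $(x,t)$ and, within the family, depend continuously on the data in every $C^k$ norm. We include the short argument in Section \ref{details}.

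Section \ref{result} contains the construction and the proofs of Theorems \ref{main} and \ref{many}. Section \ref{details} justifies the passage to the Burgers equation.

\section{The main result}\label{result}

Our goal is the following statement, which is Theorem 2.1 of \cite{CGZ2}.

\begin{theorem}\label{main}
For some $T>\gamma>0$, equation \eqref{muskat} has a spatially analytic solution $z$ on $[-T,T]$ with the following properties. The curve $z(\cdot,t)$ is the graph of a smooth function whenever $T-\gamma\le|t|\le T$, and it is not a graph whenever $|t|\le\gamma$.
\end{theorem}

The picture behind the proof is that of a very tall finger of the denser fluid. To leading order, its center line stands still while its width travels vertically as a Burgers wave. The slope of each side is therefore a fixed profile plus a moving one. As the wave passes the steepest part of the fixed profile, it can tip that side over and then release it.

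We now define the fingers. Let $U(x)=x-\sin x$, let $x_1=0$, and let $x_2\in(0,\pi)$ be the point with $U(x_2)=\pi-1$. For $A\ge1$ and a real trigonometric polynomial $P$, let $z$ solve \eqref{muskat} with
\begin{equation}\label{data}
z(x,0)=\big(U(x),AV(x)\big),\qquad V=e^{P}V_0,\qquad V_0(x)=\cos\Big(x-\frac{x_2}2\Big)-\cos\frac{x_2}2 .
\end{equation}
Throughout, $P$ ranges over a compact set $\mathcal P$ of trigonometric polynomials of bounded degree. The only zeros of $V$ on $\T$ are $x_1$ and $x_2$, and $V'(x_1)>0>V'(x_2)$. Since $U$ is strictly increasing and $U'$ vanishes only at $x_1$, the curve $(U,V)$ is regular and simple. Vertical stretching does not decrease distances, so \eqref{chordarc} holds at $t=0$ with $c$ independent of $A\ge 1$ and $P\in\mathcal P$. Thus Theorem \ref{CK} applies for each fixed $A$.

Fix an open interval $I\ni0$ so small that for all $P\in\mathcal P$, the set $V^{-1}(\bar I)\subset\T$ consists of two disjoint arcs, around $x_1$ and $x_2$, on which $V'\ne0$. For small $|t|$, the corresponding sides of the finger are graphs over the vertical axis. That is, there are smooth functions $h_1,h_2$ such that on the $j$th side
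\begin{equation}\label{sides}
z^1=h_j(s,\tau),\qquad\text{where}\quad s=\frac{z^2}A\in I,\quad \tau=\frac tA .
\end{equation}
The initial values $h_j(\cdot,0)$ are the two branches of $U\circ V^{-1}$, so they are analytic and independent of $A$. With $g=\pa_sh_1$, we have on the first side
\begin{equation}\label{slope}
Az^1_x=g\,z^2_x\qquad\text{and}\qquad z^2_x>0 .
\end{equation}
Hence $z^1_x$ has the sign of $g$ there.

Let $q$ be the analytic solution, near $I\times\{0\}$, of the Burgers equation
\begin{equation}\label{burgers}
q_\tau=4qq_s,\qquad q(s,0)=\pi+h_1(s,0)-h_2(s,0).
\end{equation}
Define $\bar h_1,\bar h_2$ by
\begin{equation}\label{limit}
\pa_\tau\bar h_1=-\pa_\tau\bar h_2=(q^2)_s,\qquad \bar h_j(s,0)=h_j(s,0),
\end{equation}
so that $q=\pi+\bar h_1-\bar h_2$, and put $\bar g=\pa_s\bar h_1$. The first lemma says that these functions describe the limit $A\to\infty$.

\begin{lemma}\label{convergence}
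For $j=1,2$ and all $k,m\ge0$ we have
\[
\pa_s^k\pa_\tau^m h_j(s,0)\to\pa_s^k\pa_\tau^m\bar h_j(s,0)\qquad\text{as $A\to\infty$},
\]
uniformly in $P\in\mathcal P$ and in $s$ from compact subsets of $I$.
\end{lemma}

The proof is in Section \ref{details}. The lemma only concerns derivatives at time zero, so it needs no control on how the existence time depends on $A$. The second lemma says that we are free to choose the Taylor coefficients of the two sides.

\begin{lemma}\label{jets}
Let $N\ge3$, $\kappa>0$, and $Q(s)=1+s+Q_2s^2+\dots+Q_Ns^N$. There is $P$, depending continuously on $Q$ and of degree bounded in terms of $N$, such that
\[
h_1(s,0)=\kappa s^3+O(s^{N+1})\qquad\text{and}\qquad q(s,0)=Q(s)+O(s^{N+1}).
\]
\end{lemma}

\begin{proof}
Put $\phi_1(s)=\kappa s^3$ and $\phi_2(s)=\pi+\kappa s^3-Q(s)$. Near $x_j$ there is an analytic $W_j$ with $W_j(x_j)=0$ and $\phi_j\circ W_j=U$. Indeed, $W_1=(U/\kappa)^{1/3}$ is analytic because $U$ has a triple zero at $0$, and $W_2=\phi_2^{-1}\circ U$ is analytic because $\phi_2(0)=U(x_2)$ and $\phi_2'(0)=-1$. We have $W_1'(x_1)>0>W_2'(x_2)$, so $W_j/V_0$ is analytic and positive near $x_j$.

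By Hermite interpolation, there is a trigonometric polynomial $P$ which agrees with $\log(W_j/V_0)$ to order $N$ at $x_j$ for $j=1,2$. It can be chosen of bounded degree and linear in the prescribed derivatives. Then $V$ agrees with $W_j$ to order $N$ at $x_j$, and hence $h_j(s,0)=\phi_j(s)+O(s^{N+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $P$ from Lemma \ref{jets} with $N=3$, $\kappa=1$, and
\[
Q(s)=1+s+\lambda s^2+s^3,\qquad\lambda\in[-1,0].
\]
Then $g(s,0)=\bar g(s,0)=3s^2+O(s^3)$. From \eqref{limit} and \eqref{burgers} we get
\[
\bar g_\tau=(q^2)_{ss},\qquad \bar g_{\tau\tau}=\tfrac83(q^3)_{sss}.
\]
The coefficients of $s^2$ and $s^3$ in $Q^2$ are $1+2\lambda$ and $2+2\lambda$, and that of $s^3$ in $Q^3$ is $4+6\lambda$. So at $(s,\tau)=(0,0)$,
\[
\bar g_\tau=2+4\lambda,\qquad \bar g_{ss}=6,\qquad \bar g_{s\tau}=12(1+\lambda),\qquad \bar g_{\tau\tau}=16(4+6\lambda).
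\]
Thus $\bar g_\tau(0,0)$ changes sign at $\lambda=-\frac12$, and for this value the quadratic part of $\bar g$ is
\[
3s^2+6s\tau+8\tau^2=3(s+\tau)^2+5\tau^2 .
\]

Choose a closed interval $\Lambda$ centered at $-\frac12$ on which the Hessian of $\bar g$ at the origin stays positive definite. By Lemma \ref{convergence}, we can fix $A$ so large that the Hessian of $g$ at the origin is positive definite for all $\lambda\in\Lambda$, and $g_\tau(0,0)$ has opposite signs at the two ends of $\Lambda$. By continuity there is $\lambda\in\Lambda$ with $g_\tau(0,0)=0$, and we fix it too. Since also $g(0,0)=g_s(0,0)=0$, we have $g>0$ in a punctured neighborhood of the origin. By \eqref{slope}, $z^1_x>0$ in a punctured neighborhood of $(x,t)=(0,0)$. Elsewhere on $\T$ we have $z^1_x(x,0)=1-\cos x>0$. Therefore
\begin{equation}\label{touch}
\min_x z^1_x(x,t)>0\qquad\text{for all small enough $t\ne0$.}
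\end{equation}

Finally, let $z_\ep$ solve \eqref{muskat} with initial curve $z(x,0)-(\ep\sin x,0)$. For small $\ep\ge0$ these curves form an admissible family, so the solutions exist on a common interval $[-T_0,T_0]$. Fix $T\in(0,T_0]$ such that \eqref{touch} holds at $t=\pm T$. By continuous dependence, for small $\ep>0$ we have
\[
\min_x\pa_xz^1_\ep(x,\pm T)>0,\qquad\text{while}\qquad \pa_xz^1_\ep(0,0)=-\ep<0 .
\]
These strict inequalities persist for times within some $\gamma\in(0,T)$ of $\pm T$ and $0$, respectively. So $z_\ep$ has the required properties.
\end{proof}

Lemmas \ref{convergence} and \ref{jets} hold to all orders, and this lets us go beyond Theorem \ref{main}. Given times $0<t_1<\dots<t_n$ and signs $\sigma_1,\dots,\sigma_n$, we will find a solution for which $\min_xz^1_x$ has these signs at a small multiple of these times. By interpolation, there is $c\in\R^n$ with $|c|\le1$ such that $\sum_{k=1}^nc_kt_i^k$ has sign $\sigma_i$ for each $i$.

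Suppose that $f(s,\tau)$ is smooth and $f=f_s=0<f_{ss}$ at the origin. By the implicit function theorem, $f(\cdot,\tau)$ has a local minimum at a point $s_f(\tau)$ that is smooth in $\tau$, with $s_f(0)=0$. Let $\mu_f(\tau)=f(s_f(\tau),\tau)$, and let $M(f)\in\R^n$ list the Taylor coefficients of $\mu_f$ at $0$ of orders $1,\dots,n$. Then $M(f)$ is a continuous function of the derivatives of $f$ at the origin up to order $n+1$. We will show that $M(g)$ can be prescribed.

By \eqref{limit} and \eqref{burgers},
\[
\bar g(s,\tau)=\bar g(s,0)+E(s,\tau),\qquad E(s,\tau)=\tfrac12\big(q_s(s,\tau)-q_s(s,0)\big),
\]
and induction gives $\pa_\tau^kq=\frac{4^k}{k+1}\pa_s^k(q^{k+1})$. For the data of Lemma \ref{jets} with $N=n+2$ and for $1\le k\le n$, the derivative $\pa_\tau^kE(0,0)$ is therefore a positive multiple of $Q_{k+1}$ plus a polynomial in $Q_2,\dots,Q_k$. Solving this triangular system, we find for each $\lambda$ in the ball $B=\{\lambda\in\R^n:|\lambda|\le2\}$ a polynomial $Q$, continuous in $\lambda$, with
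\[
E(0,\tau)=\lambda_1\tau+\dots+\lambda_n\tau^n+O(\tau^{n+1}).
\]
Up to order $n+1$ at the origin, $\bar g$ agrees with $3\kappa s^2+E$, and the derivatives of $E$ do not depend on $\kappa$. The minimizer of $3\kappa s^2+E$ solves $6s+\kappa^{-1}E_s(s,\tau)=0$, so its Taylor coefficients up to order $n$ are $O(\kappa^{-1})$. Hence $M(\bar g)=\lambda+O(\kappa^{-1})$, uniformly on $B$. Fix $\kappa$ large, and then fix $A$ large using Lemma \ref{convergence}, so that the continuous map $\lambda\mapsto M(g)$ satisfies $|M(g)-\lambda|\le1$ on $B$.

For $\eta\in(0,1]$ let $c^\eta=(\eta^{n-k}c_k)_{k=1}^n$. The map $\lambda\mapsto\lambda-M(g)+c^\eta$ sends $B$ to itself, so Brouwer's theorem provides $\lambda\in B$ with $M(g)=c^\eta$. For this $\lambda$,
\[
\mu_g(\eta t_i)=\eta^n\Big(\sum_{k=1}^nc_kt_i^k+O(\eta)\Big)\qquad\text{as $\eta\to0$}.
\]
The error bound does not depend on $\lambda$, because $B$ is compact and the solutions depend continuously on $\lambda$ in every $C^k$ norm. For the same reason, for all $\lambda\in B$ and all small enough $|\tau|$, we have $g_{ss}>0$ in a fixed neighborhood of $s=0$, and $z^1_x(\cdot,A\tau)>0$ outside the corresponding arc. By \eqref{slope}, $\min_xz^1_x(x,A\tau)$ then has the sign of $\mu_g(\tau)$. For small $\eta$, it thus has sign $\sigma_i$ at time $A\eta t_i$. Since \eqref{muskat} is invariant under time translations, the restriction $t_1>0$ is immaterial, and we arrive at the following.

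\begin{theorem}\label{many}
Let $t_1<\dots<t_n$ and $\sigma_1,\dots,\sigma_n\in\{-1,1\}$. There are $\theta>0$ and a spatially analytic solution $z$ of \eqref{muskat} on a neighborhood of $[\theta t_1,\theta t_n]$ such that for each $i$ and all $t$ near $\theta t_i$, the curve $z(\cdot,t)$ is the graph of a smooth function if $\sigma_i=1$ and is not a graph if $\sigma_i=-1$.
\end{theorem}

The times $-2,-1,0,1,2$ with the signs $-,+,-,+,-$ give the quadruple shift of \cite{CGZ2}.

\section{Technical details of the large amplitude limit}\label{details}

We use two facts about the kernel. First, $G(a,b)=\operatorname{Re}\cot\frac{a+ib}2$ has simple singularities at the points of $2\pi\mathbb Z\times\{0\}$ and decays with all its derivatives like $e^{-|b|}$. Hence
\begin{equation}\label{kernel}
|\pa^\alpha G(a,b)|\le C_\alpha\,d(a,b)^{-1-|\alpha|}\,e^{-|b|/2}
\end{equation}
for each multi-index $\alpha$. Second, $2\arctan(\cot\frac a2\tanh\frac b2)$ is a primitive of $G$ in $b$, so
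\begin{equation}\label{integral}
\int_\R G(a,b)\,db=2(\pi-a)\qquad\text{for $0<a<2\pi$.}
\end{equation}

We begin with the derivatives of $z$. With $\delta f=f(x,t)-f(x-y,t)$, equation \eqref{muskat} reads $z_t=\int_{-\pi}^\pi G(\delta z)\,\delta z_x\,dy$. Applying $\pa_x^k\pa_t^m$ to the integrand gives a finite sum of terms
\[
(\pa^\alpha G)(\delta z)\;\delta f_0\cdots\delta f_{|\alpha|},
\]
where each $f_i$ is a derivative of $z^1$ or $z^2$ of order at most $m$ in $t$. By \eqref{kernel}, \eqref{chordarc}, and the mean value theorem, such a term is bounded by $C\prod_i\|\pa_xf_i\|_{L^\infty}$. Induction on $m$ shows that $z$ is smooth in $(x,t)$, and that each derivative of $z$ at time $t$ is bounded by a polynomial in finitely many of the norms $\|\pa_x^kz(\cdot,t)\|_{L^\infty}$, $k\ge1$, with coefficients depending only on $c$.

This has two consequences. All derivatives of the solutions in Theorem \ref{CK} are bounded uniformly over the family, so the Arzel\`a-Ascoli theorem and uniqueness give the continuous dependence stated after that theorem. Also, for the data \eqref{data}, $A\ge1$, and $k+m\ge1$,
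\begin{equation}\label{poly}
\|\pa_x^k\pa_t^mz(\cdot,0)\|_{L^\infty}\le CA^{C}.
\end{equation}
Here and below, constants may depend on the orders of the derivatives, but not on $A$ or on $P\in\mathcal P$.

\begin{proof}[Proof of Lemma \ref{convergence}]
We first write the equation for $h_j$, using primes for $\pa_s$ and suppressing time. Differentiating \eqref{sides} gives
\[
Az^1_x=h_j'z^2_x\qquad\text{and}\qquad \pa_\tau h_j=Az^1_t-h_j'z^2_t
\]
on the $j$th side. When we insert \eqref{muskat} in the second identity, the terms containing $z_x(x)$ cancel because of the first. We are left with
\begin{equation}\label{eqh}
\pa_\tau h_j(s)=\int_\T G\big(h_j(s)-z^1(y),\,As-z^2(y)\big)\big(h_j'(s)z^2_x(y)-Az^1_x(y)\big)\,dy .
\end{equation}
Let $s$ belong to a compact set $K\subset I$, and take $\chi\in C_c^\infty(I)$ equal to $1$ near $K$. Let $R_j$ be the integral in \eqref{eqh} with the extra factor $1-\chi(z^2(y)/A)$. The rest of the integral is supported on the two sides. On side $l$ we substitute $z^2(y)=As-r$ and use $Az^1_x=h_l'z^2_x$. Since $z^2_x$ is positive on the first side and negative on the second, we obtain
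\begin{equation}\label{split}
\pa_\tau h_j=J_{j1}-J_{j2}+R_j,
\end{equation}
where
\[
J_{jl}=\int_\R\chi\big(s-\tfrac rA\big)\,G\Big(h_j(s)-h_l\big(s-\tfrac rA\big),\,r\Big)\Big(h_j'(s)-h_l'\big(s-\tfrac rA\big)\Big)\,dr .
\]

We now argue by induction on $m$. For $m=0$ there is nothing to prove. Assume the claim for all $k$ and all orders up to $m$ in $\tau$. In particular, the corresponding derivatives of $h_1,h_2$ at $\tau=0$ stay bounded on compact subsets of $I$ as $A\to\infty$. Let $D$ denote $\pa_s^k\pa_\tau^m$ evaluated at $\tau=0$, and apply it to the three kinds of terms in \eqref{split}.

\smallskip
\emph{The distant part.} On the support of the integrand of $R_j$ we have $|As-z^2(y)|\ge c'A$ for some $c'>0$. Each term produced by $D$ contains a derivative of $G$, which is $O(e^{-c'A/2})$ by \eqref{kernel}. The other factors are $O(A^C)$ by \eqref{poly} and the induction hypothesis. So $DR_j\to0$.

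\smallskip
\emph{The same side.} Each term produced by $D$ in the integrand of $J_{jj}$ is a bounded factor, times $\pa_a^iG$ for some $i\ge0$, times $i+1$ differences $f(s)-f(s-r/A)$. Here $f$ is a derivative of $h_j$ of order at most $m$ in $\tau$, so each difference is $O(|r|/A)$. Since $d(a,r)\ge|r|$, the term is $O(A^{-1}e^{-|r|/2})$ by \eqref{kernel}. So $DJ_{jj}\to0$.

\smallskip
\emph{The opposite side.} As $U$ is strictly increasing and the two arcs are disjoint, $h_2(s,0)-h_1(s',0)$ stays in a compact subset of $(0,2\pi)$ for $s,s'\in I$. So after applying $D$, the integrand of $J_{21}$ is bounded by $Ce^{-|r|/2}$. By the induction hypothesis it converges, uniformly for $s\in K$, $P\in\mathcal P$, and bounded $r$, to $D\big[G(\bar h_2-\bar h_1,r)(\bar h_2'-\bar h_1')\big]$. Since $\bar h_2-\bar h_1=\pi-q$, formula \eqref{integral} yields
\[
DJ_{21}\to D\Big[-q_s\int_\R G(\pi-q,r)\,dr\Big]=-D(q^2)_s .
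\]
The same argument applies to $J_{12}$ and gives the same limit, because $G$ is odd in $a$.

\smallskip
Altogether, $D\pa_\tau h_1\to D(q^2)_s$ and $D\pa_\tau h_2\to-D(q^2)_s$, uniformly in $s\in K$ and $P\in\mathcal P$. By \eqref{limit}, this is the claim for $m+1$.
\end{proof}

\end{document}
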